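\documentclass[journal]{IEEEtran}
\usepackage{amssymb, amsthm}
\usepackage[tbtags]{amsmath}
\usepackage{cite}

\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newcommand{\err}{\operatorname{err}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Single-Cycle Graph Structure for the Generalized Tent Map in Fixed-Point Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chaotic map implemented with $N$ states has the longest possible period when its functional graph is one cycle through all of them. The generalized Tent map has fixed-point versions that are permutations, but these can contain cycles of length two, and the classical way of merging cycles may take time exponential in the precision to find one successor. This paper treats the skew Tent maps, the only members of the family that permutations can follow with bounded error. For every $N$ and every rational peak position $a$, it constructs a single cycle of length $N$ whose error is at most $17\min(a,1-a)^{-5}$ units in the last place and whose successor function takes worst-case time polynomial in $\log N$. The construction uses a short random key. The period and the error bound hold for all keys, and the time bound holds for all but a fraction $1/N$ of them. A second construction needs no key. For fixed $a$, it has error $O(\log N)$ and takes $O(\log^2N)$ additions and comparisons per step.
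\end{abstract}

\begin{IEEEkeywords}
Chaos, cycle joining, functional graph, maximal period, Tent map.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{F}{inite} precision turns every orbit of a chaotic map into an eventually periodic one. The resulting cycles can be short and can have the wrong statistics \cite{Boghosian}. These defects are visible in the functional graph, which has an edge from each state to its image \cite{Li}. The best graph one can ask for is a single cycle through all states, since then every seed gives the maximal period. To be of use, such an implementation must also stay close to the original map and be quick to evaluate.

For the Tent map, the usual remedy is to make the implementation bijective. Masuda and Aihara built a cipher on a bijective skew Tent map \cite{Masuda}, and Choi \emph{et al.} recently derived further bijections from discrete skew Tent maps \cite{Choi}. Bijectivity does not control the period: Kuzovlev found numerically that the cycle lengths depend very irregularly on the parameter \cite{Kuzovlev}. The generalized Tent map \cite{Bassein} is
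\begin{equation}\label{eq:f}
f(x)=
\begin{cases}
b+\frac{1-b}{a}x & \mbox{if } 0\le x<a;\\
\frac{1-x}{1-a} & \mbox{if } a\le x\le 1,
\end{cases}
\end{equation}
where $0<a<1$ and $0\le b<1$. The case $b=0$ is the skew Tent map. Tan and Li \cite{Tan} optimized the $e$-bit version of \eqref{eq:f} so as to remove the short cycles near its fixed point, and proved that the result is a permutation. Cycles of length two can remain elsewhere, as Section~\ref{sec:graph} shows.

Single cycles have been obtained in two ways. Lax \cite{Lax} and Alpern \cite{Alpern} approximated measure-preserving transformations by permutations and by cyclic permutations; see also \cite{Diamond,Guiheneuf}. Alpern's argument turns any permutation, including that of \cite{Tan}, into one cycle by changing each value by at most two. To evaluate the new map, one has to recognize the least state of each old cycle. The search of \cite{Fich} does this in $O(\log N)$ steps on average, but may traverse a whole cycle. The second way is combinatorial. De Bruijn sequences, which correspond to $a=1/2$, have fast successor rules \cite{Fredricksen,Gabric} and analogs of arbitrary length \cite{Nellore,Cameron}. Fujisaki counted the full-length sequences of discretized Markov transformations \cite{Fujisaki05} and generated them by a truth-table algorithm \cite{Fujisaki10}. We know of no earlier construction that combines full period, small error and a fast worst-case successor rule for a general peak position.

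This paper gives such a construction. Its main result, Property~\ref{prop:main}, is a keyed single cycle on any number $N$ of states, with error bounded independently of $N$. For almost all keys, every successor is computed in time polynomial in $\log N$. The approach is to design a permutation whose cycles are all \emph{short}, so that Alpern's argument becomes an efficient algorithm. Two ingredients make this possible with bounded error. One is an integer rounding of the invariant measure that respects both the shift and time reversal. The other is a method of cutting long cycles by splicing them to their time reversals.

Section~\ref{sec:graph} reduces the problem to permutations with short cycles and gives an explicit construction with logarithmic error. Section~\ref{sec:opt} lowers the error to a constant and derives the statistics of the generated sequence. Conclusions are drawn in the final section.

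\section{The Functional Graph of a Full-Period Tent Map in Fixed-Point Domain}
\label{sec:graph}

The nodes of the functional graph are the elements of $\Z_N=\{0,1,\ldots,N-1\}$, where $N\ge3$. The domain used in \cite{Tan} is $N=2^e+1$, and the ring $\Z_{2^e}$ is $N=2^e$. The \emph{error} of a map $\sigma:\Z_N\to\Z_N$ is
\[
\err(\sigma)=\max_{x\in\Z_N}|\sigma(x)-F(x)|,
\]
where $F(x)=(N-1)f(x/(N-1))$. The parameter $a$ is rational, and $\rho=\min(a,1-a)$. A quantity is called \emph{polynomial} if it is bounded by a fixed polynomial in $\log N$, $1/\rho$ and the bit length of $a$. Products of permutations act from right to left. Table~\ref{tab:sym} collects the notation for binary words.

\begin{table}[!htb]
\centering
\caption{Notation for binary words.}
\label{tab:sym}
\begin{tabular}{c|l}
\hline
{\bf Symbol} & {\bf Definition}\\ \hline
$\varnothing$ & The empty word.\\ \hline
$|u|$, $|u|_\alpha$ & The length of $u$; the number of letters $\alpha$ in $u$.\\ \hline
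$\tilde u$ & The word $u$ read backwards.\\ \hline
$r(u)$ & The rotation $u_2\cdots u_ku_1$ of $u_1\cdots u_k$; $r(\varnothing)=\varnothing$.\\ \hline
$u^\infty$ & The sequence $uuu\cdots$; $\varnothing^\infty=0^\infty$.\\ \hline
$\mu(u)$ & The weight $a^{|u|_0}(1-a)^{|u|_1}$.\\ \hline
$\epsilon(u)$ & The sign $(-1)^{|u|_1}$.\\ \hline
\end{tabular}
\end{table}

Property~\ref{prop:b} identifies the parameters for which a full period is possible at all.

\begin{property}\label{prop:b}
Every permutation $\sigma$ of $\Z_N$ satisfies $\err(\sigma)\ge ab(N-1)-1$.
\end{property}
\begin{proof}
Let $E=\err(\sigma)$ and $B=b(N-1)$. At least $B-E$ nodes $x$ have $\sigma(x)<B-E$. They satisfy $F(x)<B$, so they lie on the right branch and $N-1-x<(1-a)B$. Hence $B-E\le(1-a)B+1$.
\end{proof}

A fixed $b>0$ thus forces an error proportional to $N$, and we take $b=0$ from now on. The optimized map of \cite{Tan} belongs to this case. It has an integer parameter $C$, and with $1-a=(2^{e+1}-2C-1)/(2C+1)$ and $A=\lfloor 2^ea\rfloor$ it reads
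\begin{equation}\label{eq:TL}
\mathcal T_e(x)=
\begin{cases}
\lfloor (x+1)/a\rfloor & \mbox{if } 0\le x<A;\\
2^e & \mbox{if } x=A;\\
\lfloor (2^e-x)/(1-a)\rfloor & \mbox{if } A<x\le 2^e.
\end{cases}
\end{equation}
Thus $\err(\mathcal T_e)\le1/\rho$.

This map has short cycles at arbitrarily high precision. Let $e\equiv7\pmod{10}$, $P=2^e$ and $C=3P/4$, so that $a=(2P+4)/(3P+2)$. Then $x=(6P+2)/11$ and $y=(9P+3)/11$ are integers with $x<A<y$, and
\begin{align*}
\frac{x+1}{a}&=y+\frac32-\frac{12P+26}{11P+22}\in(y,y+1),\\
\frac{P-y}{1-a}&=x-1+\frac{16P-24}{11P-22}\in(x,x+1).
\end{align*}
So $\mathcal T_e$ exchanges $x$ and $y$. For $e=7$, the cycle is $70\to105\to70$.

Cycles can be merged by transpositions. If $x$ and $y$ lie on different cycles of a permutation $\pi$, then $(x\ y)\pi$ unites these two cycles and keeps the others. Consequently, if some transpositions link a set of cycles as the edges of a tree, then applying them in any order unites that set into one cycle. We call this the \emph{tree rule}.

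Call a node $m\ge1$ a \emph{leader} if it is the least node of its cycle. Let $\Pi_0$ and $\Pi_1$ be the products of the transpositions $(m-1\ \ m)$ over the even and the odd leaders, respectively, and put $\pi^\sharp=\Pi_1\Pi_0\pi$. Property~\ref{prop:join} is a form of Alpern's lemma \cite{Alpern} that uses cycle representatives, as is customary for shift registers \cite{Fredricksen,Gabric}.

\begin{property}\label{prop:join}
For every permutation $\pi$ of $\Z_N$, the functional graph of $\pi^\sharp$ is a single cycle, and $\err(\pi^\sharp)\le\err(\pi)+2$. A value of $\pi^\sharp$ is found with one evaluation of $\pi$ and two leader tests.
\end{property}
\begin{proof}
For a leader $m$, the cycle of $m-1$ has a smaller least node than the cycle of $m$. The transpositions therefore form a tree on all cycles, rooted at the cycle of $0$, and the tree rule applies. Each $\Pi_i$ is a product of disjoint transpositions, so it moves a node by at most one. To find $\Pi_i(y)$, it suffices to test the member of $\{y,y+1\}$ that has parity $i$.
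\end{proof}

A leader test is fast when the cycles of $\pi$ are short. Such cycles can be taken from the periodic orbits of $f$. The inverse branches of $f$ are $g_0(y)=ay$ and $g_1(y)=1-(1-a)y$. For $u=u_1\cdots u_k$, put $g_u=g_{u_1}\circ\cdots\circ g_{u_k}$ and $I_u=g_u([0,1])$. This interval has length $\mu(u)$ and is divided into $I_{u0}$ and $I_{u1}$, with $I_{u0}$ on the left exactly when $\epsilon(u)=1$. A sequence $s=s_1s_2\cdots$ determines the point $\xi(s)$ common to all $I_{s_1\cdots s_k}$, and $f(\xi(s))=\xi(s_2s_3\cdots)$.

Suppose that each node $x$ carries a point $\xi_x\in[0,1]$ with $|x-(N-1)\xi_x|\le d$ and $|\xi_{\pi(x)}-f(\xi_x)|\le\eta$. Since $f$ has Lipschitz constant $1/\rho$, one has
\begin{equation}\label{eq:err}
\err(\pi)\le d(1+1/\rho)+(N-1)\eta.
\end{equation}
Let $n$ be the least integer with $N(1-\rho)^n<1$. Then $n\le1+\rho^{-1}\ln N$, and every word of weight at least $1/N$ is shorter than $n$.

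Put $\kappa(u)=\lfloor N\mu(u)\rfloor$. As $\mu(u)=\mu(u0)+\mu(u1)$, the number $\kappa(u)-\kappa(u0)-\kappa(u1)$ is $0$ or $1$. Let $\mathcal D$ be the set of words for which it is $1$. Differences of floors play a similar role in the sampling trees of Knuth and Yao \cite{Knuth}. What matters here is that $\kappa(u)$ depends only on $|u|_0$ and $|u|_1$, so $r$ permutes $\mathcal D$. By downward induction on $|u|$, exactly $\kappa(u)$ words of $\mathcal D$ begin with $u$. In particular, $|\mathcal D|=N$.

If two sequences first differ after a common prefix $u$, let the one that enters the left part of $I_u$ come first. Order the words $z\in\mathcal D$ by $z^\infty$, breaking ties by length, and let $\rk(z)\in\Z_N$ be the position of $z$. As in the correspondence of Gessel and Reutenauer \cite{Gessel}, rotation now defines a permutation:
\[
\pi_{\mathcal D}(\rk(z))=\rk(r(z)).
\]

\begin{property}\label{prop:explicit}
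The functional graph of $\pi_{\mathcal D}^\sharp$ is a single cycle of length $N$, and
\[
\err(\pi_{\mathcal D}^\sharp)\le(n+1)(1+1/\rho)+2.
\]
Given a table of the $O(n^2)$ values of $\kappa$, every successor is found with $O(n^2)$ additions, subtractions and comparisons.
\end{property}
\begin{proof}
Let $z\in\mathcal D$ and $s=z^\infty$. For $1\le k\le n$, let $v_k$ be $s_1\cdots s_k$ with its last letter changed. Write $\sum'$ for the sum over those $k$ for which $I_{v_k}$ lies to the left of $I_{s_1\cdots s_k}$. A word of $\mathcal D$ either begins with exactly one $v_k$ or is a prefix of $s$. Hence
\begin{equation}\label{eq:rank}
\rk(z)={\sum}'\kappa(v_k)+j,
\end{equation}
where $j\le n-1$ counts the prefixes of $s$ that lie in $\mathcal D$ and precede $z$. The left endpoint of $I_{s_1\cdots s_n}$ is $\sum'\mu(v_k)$, so
\[
0\le N\xi(s)-{\sum}'N\mu(v_k)<1.
\]
It follows that $|\rk(z)-(N-1)\xi(s)|\le n+1$. Now \eqref{eq:err} with $\eta=0$ and Property~\ref{prop:join} give the first two claims.

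By the theorem of Fine and Wilf \cite{Fine}, two sequences with periods below $n$ are equal if their first $2n$ letters agree. So two words of $\mathcal D$ are compared in $O(n)$ operations. Three tasks remain.
\begin{itemize}
\item Finding $\rk(z)$: Eq.~\eqref{eq:rank} needs at most $n$ table entries and $n$ such comparisons.
\item Finding $z$ from its rank: the words $z\in\mathcal D$ for which $z^\infty$ begins with $u$ have consecutive ranks. They consist of the $\kappa(u)$ words beginning with $u$ and a list of at most $n$ proper prefixes of $u$. Updating this list from $u$ to $u0$ and $u1$, and choosing the child that contains the given rank, costs $O(n)$. At depth $2n$ only the list is left, and it is ordered by length.
\item Testing a leader: recover the word and compare it with its rotations.
\end{itemize}
Each task costs $O(n^2)$ and is performed a bounded number of times.
\end{proof}

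For example, let $N=9$ and $a=2/3$. In increasing order, $\mathcal D$ consists of
\[
00,\ 000,\ 00000,\ 001,\ 01,\ 010,\ 11,\ 10,\ 100.
\]
Thus $\pi_{\mathcal D}=(3\ 5\ 8)(4\ 7)$, the leaders are $1,2,3,4,6$, and the functional graph of $\pi_{\mathcal D}^\sharp$ is
\[
0\to1\to3\to6\to5\to8\to4\to7\to2\to0.
\]

\section{The Optimization of the Full-Period Tent Map in Fixed-Point Domain}
\label{sec:opt}

The bound in Property~\ref{prop:explicit} grows with the precision because up to $n$ rounding errors add up in \eqref{eq:rank}. This section uses a rounding in which they do not accumulate. It yields a permutation $\beta$ of $M=\lfloor N/2\rfloor$ states whose cycles may be long. Half of the nodes then run $\beta$ forwards and the other half run it backwards. Splicing the two copies at suitable places cuts all cycles into short ones, and Property~\ref{prop:join} completes the construction.

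For the backward copy to follow $f$ as well, the rounding has to be symmetric under reversal of words. Put $p_0=a$ and $p_1=a-1$, so that $g_\alpha(y)=\alpha+p_\alpha y$. Define
\begin{equation}\label{eq:S}
S(u)=|u|_1-\sum_{\substack{i<j\\ u_i=u_j=1}}\ \prod_{i<l<j}p_{u_l},
\end{equation}
$\hat S(u)=\lfloor MS(u)\rfloor$, and
\begin{align*}
H(u)&=M+\hat S(u)-\hat S(1u),\\
\nu(u)&=\epsilon(u)\bigl(H(u1)-H(u)\bigr).
\end{align*}
The function $S$ is modeled on the action of a homoclinic orbit, whose differences measure areas for area-preserving maps \cite{MacKay}. We round $S$ in place of the weights. By Property~\ref{prop:round}, the integers $\nu(u)$ then keep the additivity and the symmetry of $\mu$ exactly.

\begin{property}\label{prop:round}
One has $H(\varnothing)=0$ and $H(1)=M$. For every word $u$,
\begin{enumerate}
\item $H(u0)=H(u)$ and $H(u01)=H(u11)$;
\item $|H(u)-Mg_u(0)|<1$, $|H(u1)-Mg_u(1)|<1$ and $|\nu(u)-M\mu(u)|<2$;
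\item $\nu(u)=\nu(\tilde u)=\nu(u0)+\nu(u1)=\nu(0u)+\nu(1u)$.
\end{enumerate}
\end{property}
\begin{proof}
The two values of $H$ follow from $S(\varnothing)=0$ and $S(1)=S(11)=1$. Eq.~\eqref{eq:S} gives $S(u)=S(\tilde u)=S(0u)=S(u0)$. Let
\[
y=g_u(0)=\sum_{j:\,u_j=1}\ \prod_{l<j}p_{u_l}.
\]
Separating the terms of $S(1u)$ that involve the first letter, one obtains
\begin{equation}\label{eq:S1}
S(1u)=S(u)+1-y.
\end{equation}
Applying this identity to $0u$ and $1u$ yields
\begin{align*}
S(10u)&=S(u)+1-ay,\\
S(11u)&=S(u)+1-y+(1-a)y.
\end{align*}
These are equal. By reversal, $S(u01)=S(u11)$ for every $u$. Equal values have equal floors, so 1) holds.

By \eqref{eq:S1}, $H(u)-My$ is a difference of two fractional parts. Together with $g_{u1}(0)=g_u(1)$ and $\mu(u)=\epsilon(u)(g_u(1)-g_u(0))$, this proves 2).

The identity $\nu(u0)+\nu(u1)=\nu(u)$ follows from 1) and $\epsilon(u1)=-\epsilon(u)$. The expression
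\[
\nu(u)=\epsilon(u)\bigl(\hat S(u1)+\hat S(1u)-\hat S(u)-\hat S(1u1)\bigr)
\]
is unchanged when $u$ is reversed. These two facts give $\nu(0u)+\nu(1u)=\nu(u)$.
\end{proof}

For instance, when $M=16$ and $a=2/3$, the words $00,01,10,11$ have $M\mu=\frac{64}{9},\frac{32}{9},\frac{32}{9},\frac{16}{9}$ and $\nu=8,3,3,2$.

Set
\[
K=2\rho^{-4},\qquad \tau=K/M.
\]
If $\tau>1$, then $N-1<2K$, and the cycle $x\mapsto x+1\bmod N$ already has error below $2K$. So assume $\tau\le1$.

The \emph{leaf} of a sequence is its shortest prefix of weight less than $\tau$. All leaves belong to the set
\[
\mathcal W=\{z\mid\rho\tau\le\mu(z)<\tau\},
\]
which is closed under permuting the letters of a word. Every sequence begins with exactly one word $\alpha w$, where $\alpha$ is a letter and $w$ is a leaf. The prefixes of these words form a finite binary tree $\mathcal U$, in which every word other than the $\alpha w$ has two children. Since $\mu(\alpha w)<\tau$, every leaf lies in $\mathcal U$. So does the reversal $\alpha\tilde v$ of a leaf $v\alpha$, because $\mu(\tilde v)\ge\tau$ makes $\tilde v$ a prefix of a leaf. Each $u\in\mathcal U$ has $\mu(u)\ge\rho^2\tau>1/N$. Hence $|u|<n$ and
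\begin{equation}\label{eq:room}
\nu(u)>K\rho^2-2\ge\rho^{-2}.
\end{equation}

For $u\in\mathcal U$, let $J_u$ be the set of integers between $H(u)$ and $H(u1)$, including the smaller endpoint and excluding the larger. Then $J_\varnothing=\Z_M$ and $|J_u|=\nu(u)$. By Property~\ref{prop:round} and the positivity in \eqref{eq:room}, $J_u$ is the disjoint union of $J_{u0}$ and $J_{u1}$ whenever $u0,u1\in\mathcal U$. For a leaf $w$, one has $|J_w|<K+2$ and
\begin{equation}\label{eq:near}
|x-My|\le K+1\quad\mbox{for } x\in J_w,\ y\in I_w.
\end{equation}

We call the elements of $\Z_M$ \emph{states}, to distinguish them from the nodes in $\Z_N$. Put $\lambda(x)=\alpha$ for $x\in J_\alpha$. Under a permutation $\beta$ of $\Z_M$, a state has a future and a past,
\begin{align*}
s^+(x)&=\lambda(x)\,\lambda(\beta x)\,\lambda(\beta^2x)\cdots,\\
s^-(x)&=\lambda(\beta^{-1}x)\,\lambda(\beta^{-2}x)\cdots.
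\end{align*}
Property~\ref{prop:beta} provides a $\beta$ for which the future of $x$ locates $x$, and the past of $x$ locates a second state $Q(x)$. It also reserves some short cycles, which will carry the splices.

\begin{property}\label{prop:beta}
There are permutations $\beta$ and $Q$ of $\Z_M$ and an injection $\iota:\mathcal W\to\Z_M$ such that
\begin{enumerate}
\item $\beta(\iota(z))=\iota(r(z))$ and $s^+(\iota(z))=z^\infty$ for $z\in\mathcal W$;
\item $x\in J_w$, where $w$ is the leaf of $s^+(x)$;
\item $Q(x)\in J_w$, where $w$ is the leaf of $s^-(x)$.
\end{enumerate}
These maps, their inverses and membership in $\iota(\mathcal W)$ are computable in polynomial time.
\end{property}
\begin{proof}
For a letter $\alpha$ and a leaf $w$, let $\mathcal W_{\alpha w}$ consist of the $z\in\mathcal W$ for which $z^\infty$ begins with $\alpha w$. As $\mu(r(z))<\tau$, such a word satisfies $r(z)=wv$ with $\mu(v)>\rho$. Thus $v$ has no letter of weight $\rho$, and is a power of the other letter. The weights of all these powers sum to $1/\rho$, so $|\mathcal W_{\alpha w}|<\rho^{-2}$. By \eqref{eq:room}, one can let $\iota$ send $\mathcal W_{\alpha w}$, ordered by length, to the first elements of $J_{\alpha w}$.

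If $z\in\mathcal W_{\alpha w}$, then $w$ is the leaf of $r(z)^\infty$, so $\iota(r(z))\in J_w$. The rule $\beta(\iota(z))=\iota(r(z))$ therefore maps a part of $J_{0w}\cup J_{1w}$ injectively into $J_w$. The two sets have equal size by Property~\ref{prop:round}. Extend $\beta$ by the increasing bijection between their remaining elements. This defines a permutation that satisfies 1).

Next, for every $u\in\mathcal U$,
\begin{equation}\label{eq:itin}
x\in J_u\iff s^+(x)\mbox{ begins with }u.
\end{equation}
Indeed, let $u=\alpha v$. The sets $J_v$ and $J_{\alpha v}$ are the unions of $J_w$ and of $J_{\alpha w}$, respectively, over the leaves $w$ that begin with $v$. Hence $J_{\alpha v}=J_\alpha\cap\beta^{-1}(J_v)$, and \eqref{eq:itin} follows by induction on $|u|$. This proves 2).

Let $w$ be a leaf. By \eqref{eq:itin} for $u=\tilde w$, the sequence $s^-(x)$ begins with $w$ exactly when $\beta^{-|w|}x\in J_{\tilde w}$. If $\beta^{-|w|}x$ is the $i$-th element of $J_{\tilde w}$, let $Q(x)$ be the $i$-th element of $J_w$. Since $\nu(\tilde w)=\nu(w)$, this is a permutation that satisfies 3).

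Finally, $H$ is computed exactly from \eqref{eq:S}. The sets $J_w$ and $J_{\alpha w}$ containing a given state are found by descending fewer than $n$ levels of $\mathcal U$, and each $\mathcal W_{\alpha w}$ is listed as above. So all the computations are polynomial.
\end{proof}

Assign to each state $x$ the two nodes
\[
x^+=2x+N-2M,\qquad x^-=2Q(x)+1+N-2M,
\]
and let $x^\pm$ carry the point $\xi(s^\pm(x))$. Define
\[
\pi_0(x^+)=(\beta x)^+,\qquad \pi_0(x^-)=(\beta^{-1}x)^-.
\]
If $N$ is odd, the remaining node $0$ carries the point $0$ and is fixed. Then $\pi_0$ is a permutation of $\Z_N$ that acts on the carried points exactly as $f$ does. By \eqref{eq:near} and Property~\ref{prop:beta}, one may take
\begin{equation}\label{eq:d}
d=2K+4
\end{equation}
in \eqref{eq:err}.

Call a state \emph{free} if it is not in $\iota(\mathcal W)$. The free states are permuted by $\beta$, and only their cycles can be long. For a free $x$, let $w(x)$ be the leaf of $s^+(x)$ and put $x_*=\beta^{|w(x)|}x$. Then $s^-(x_*)$ begins with the reversal of $w(x)$. We wish to exchange the nodes $x^+$ and $x_*^-$. They are usually far apart, so the exchange is routed through reserved nodes.

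For each length $k$, fix the $k(k-1)/2$ exchanges of adjacent positions by which bubble sort reverses a list. Applied to a leaf $w$, they give a chain of words $w=z_0,z_1,\ldots,\tilde w$ in $\mathcal W$. Let $\Gamma(w)$ be the set of all rotations of these words, so that $|\Gamma(w)|\le n^3$. Conversely, a word $z$ lies in $\Gamma(w)$ for at most $n^3$ leaves $w$. They are found by undoing a rotation and an initial part of the exchanges.

Two free states $x,y$ are \emph{neighbors} if $\Gamma(w(x))$ meets $\Gamma(w(y))$, or if $y=\beta^ix$ with $|i|\le n$. This relation is reflexive and symmetric. The neighbors of a state can be listed in polynomial time. Their number is at most $D$, the least power of two with
\[
D\ge(K+2)n^6+2n+1.
\]

The places of the splices are chosen by the rule used in one round of Luby's independent set algorithm \cite{Luby}. Put
\[
q=6D\lceil\ln N\rceil,\qquad \ell=qD^2.
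\]
Take the smallest field of characteristic two with at least $\max(M,D)$ elements, and regard the states as field elements through their binary digits. A \emph{key} is a polynomial $h$ of degree less than $qD$ over this field, so its bit length is polynomial. A free state $x$ is \emph{selected} if the first $\log_2D$ bits of $h(x)$ are zero. It is \emph{active} if it is selected and none of its other neighbors is. The key is \emph{good} if, whenever $x,\beta x,\ldots,\beta^{\ell-1}x$ are distinct free states, one of them is active.

\begin{property}\label{prop:key}
The fraction of keys that are not good is at most $1/N$.
\end{property}
\begin{proof}
Fix $\ell$ distinct free states. Each shares a neighbor with at most $D^2$ states, so one can greedily choose $q$ of them with pairwise disjoint neighborhoods. These neighborhoods contain at most $qD$ states. By interpolation, the values of a uniformly random key at those states are independent and uniform. The $q$ chosen states are thus active independently, each with probability at least
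\[
\frac1D\Bigl(1-\frac1D\Bigr)^{D-1}\ge\frac1{3D}.
\]
The probability that none is active is at most $\exp(-q/(3D))\le N^{-2}$. Summing over the at most $M$ starting states $x$ proves the property.
\end{proof}

For each active $x$, with $w=w(x)$, introduce two kinds of transpositions.
\begin{itemize}
\item Suppose that a word $z_i$, $i\ge1$, in the chain of $w$ is not a rotation of an earlier one. Then $z_{i-1}$ and $z_i$ differ by an exchange of two adjacent, distinct letters. Rotating these letters to the end gives words $v01$ and $v10$. Take the transposition $\bigl(\iota(v01)^+\ \ \iota(v10)^+\bigr)$.
\item If $w\ne\tilde w$, take $\bigl(x^+\ \ \iota(w)^+\bigr)$ and $\bigl(x_*^-\ \ \iota(\tilde w)^+\bigr)$. If $w=\tilde w$, take only $(x^+\ \ x_*^-)$.
\end{itemize}
Let $\Lambda$ and $\Theta$ be the products, over all active states, of the transpositions of the first and the second kind. Distinct active states are not neighbors, so they have disjoint sets $\Gamma$ and distinct states $x_*$. Moreover, a transposition of the first kind is determined by either of its nodes and is taken only once. Hence each of $\Lambda$ and $\Theta$ is a product of disjoint transpositions. The optimized full-period Tent map is
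\begin{equation}\label{eq:sigma}
\sigma_h=\pi_h^\sharp,\qquad\mbox{where }\pi_h=\Theta\Lambda\pi_0.
\end{equation}
In the case $\tau>1$, the key is empty and counts as good, and $\sigma_h(x)=x+1\bmod N$.

\begin{property}\label{prop:main}
Let $N\ge3$, let $a\in(0,1)$ be rational, and let $b=0$. For every key $h$, the functional graph of $\sigma_h$ is a single cycle of length $N$, and
\[
\err(\sigma_h)\le17\rho^{-5}.
\]
For every good key, and hence for all but a fraction $1/N$ of the keys, $\sigma_h(x)$ is computed in polynomial time at every node $x$.
\end{property}
\begin{proof}
The case $\tau>1$ is immediate, so let $\tau\le1$. The graph is a single cycle by Property~\ref{prop:join}.

First, consider the error. Two nodes exchanged by $\Lambda$ carry points of the same interval $I_v$, whose length is less than $\tau/(a(1-a))\le2\tau/\rho$. Two nodes exchanged by $\Theta$ carry points of the same interval $I_w$ or $I_{\tilde w}$, whose length is less than $\tau$. So \eqref{eq:err} applies to $\pi_h$ with $\eta=\tau(1+2/\rho)$. Using \eqref{eq:d}, $(N-1)\tau\le2K$ and $\rho\le1/2$, one obtains
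\begin{align*}
\err(\sigma_h)&\le(2K+4)(1+1/\rho)+2K(1+2/\rho)+2\\
&\le(8K+7)/\rho\le17\rho^{-5}.
\end{align*}

Second, we show that for a good key every cycle of $\pi_h$ has length at most
\begin{equation}\label{eq:len}
2\ell+n+2n^3.
\end{equation}
Let $x$ be active and $w=w(x)$. The transpositions of the first kind link the rotation classes in $\Gamma(w)$ as a tree. By the tree rule, the nodes $\iota(z)^+$ with $z\in\Gamma(w)$ form one cycle $Z_x$ of $\Lambda\pi_0$, of length at most $n^3$.

Suppose that $w\ne\tilde w$. Under $\pi_h$, an orbit about to enter $x^+$ is sent to $\iota(w)^+$. It follows $Z_x$ until it is about to enter $\iota(\tilde w)^+$, and is then sent to $x_*^-$. Likewise, an orbit about to enter $x_*^-$ runs through the rest of $Z_x$ and arrives at $x^+$. If $w=\tilde w$, the same exchange takes place directly, and $Z_x$ remains a cycle. In both cases, apart from detours of at most $n^3$ nodes, $\pi_h$ acts on the nodes of the free states as $\pi_0$ followed by the transpositions $(x^+\ \ x_*^-)$.

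Now take a cycle of free states, written $x_t=\beta^tx_0$ for $t\in\Z$. There are two cases.
\begin{itemize}
\item It has no active state. Then its length is less than $\ell$, because the key is good. Its two copies are cycles of $\pi_h$.
\item It has an active state. Let $t<t'$ be consecutive integers at which the state is active, and put $k=|w(x_t)|$ and $k'=|w(x_{t'})|$. Then $t'-t\le\ell$, either because the cycle is shorter than $\ell$ or because the key is good. Also $t+k<t'+k'$. Indeed, $k=k'$ if $x_t=x_{t'}$, and otherwise $t'-t>n$. With the two detours omitted, the orbit of $x_t^+$ is
\[
x_t^+,\ \ldots,\ x_{t'-1}^+,\ x_{t'+k'}^-,\ \ldots,\ x_{t+k+1}^-,
\]
after which it returns to $x_t^+$. Its length is at most \eqref{eq:len}. As $t$ varies, these orbits cover both copies of the cycle.
\end{itemize}
Every node not yet considered stays on its cycle of $\pi_0$, which has length less than $n$. This proves the bound \eqref{eq:len}.

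Third, $\pi_h$ is computable in polynomial time. This holds for $\pi_0$ by Property~\ref{prop:beta}. Whether a state is active is decided by evaluating $h$ at its neighbors. To apply $\Lambda$ or $\Theta$ to a node, one looks for an active state whose transpositions can contain that node. For $y^+$ with $y$ free, the only candidate is $y$. For $y^-$ with $y$ free, the candidates are $\beta^{-i}y$ with $1\le i<n$. For $\iota(z)^+$, they are the free states in the sets $J_w$ with $z\in\Gamma(w)$. No other node is moved. Each list of candidates, and the transpositions of each candidate, can be produced in polynomial time.

For a good key, a leader test therefore takes polynomial time: it follows one cycle of $\pi_h$, whose length is bounded by \eqref{eq:len}. Property~\ref{prop:join} completes the proof.
\end{proof}

The dependence of the error on $N$ is the best possible, since a single cycle cannot fix the node $0=F(0)$ and so has error at least one. Corollary~\ref{coro:TL} compares the result with the permutation of Tan and Li.

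\begin{corollary}\label{coro:TL}
For every $e$ and every $C$ that gives $0<a<1$ in \eqref{eq:TL}, there is a map on $\{0,\ldots,2^e\}$ that has period $2^e+1$ from every seed, differs from $\mathcal T_e$ by at most $18\rho^{-5}$ at every node, and is computed by a Boolean circuit of size polynomial in $e$ and $1/\rho$.
\end{corollary}
\begin{proof}
Here $a$ has $O(e)$ bits and $\err(\mathcal T_e)\le1/\rho$. Apply Property~\ref{prop:main} with $N=2^e+1$, and build a good key into the circuit.
\end{proof}

Full period and small error together determine the statistics of the output. For an orbit $x_t=\sigma^t(x_0)$, let the output bit $\alpha_t$ be $0$ if $x_t<a(N-1)$ and $1$ otherwise.

\begin{corollary}\label{coro:stat}
Let $\sigma$ be a single cycle on $\Z_N$ with $\err(\sigma)\le E$. Every orbit of $\sigma$ stays within $E/\rho$ of a true orbit of $F$ for all time. For every word $u$, the number of $t\in\{0,\ldots,N-1\}$ for which $\alpha_t\alpha_{t+1}\cdots$ begins with $u$ differs from $(N-1)\mu(u)$ by at most $2E/\rho+1$.
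\end{corollary}
\begin{proof}
Let $y_t=\xi(\alpha_t\alpha_{t+1}\cdots)$, so that $f(y_t)=y_{t+1}$. Put $\delta=\max_t|x_t-(N-1)y_t|$. The map $g_{\alpha_t}$ sends $F(x_t)/(N-1)$ to $x_t/(N-1)$ and $y_{t+1}$ to $y_t$. Hence $\delta\le(1-\rho)(\delta+E)$, which gives $\delta\le E/\rho$.

If $u$ occurs at time $t$, then $y_t\in I_u$. Conversely, $u$ occurs whenever $y_t$ is interior to $I_u$. Since $x_t$ visits each node once, the count lies between the numbers of nodes in the open interval obtained by shrinking $(N-1)I_u$ by $\delta$ at both ends and in the closed interval obtained by enlarging it by $\delta$. The bound follows.
\end{proof}

Thus, in one period of $\sigma_h$ from any seed, every word of every length occurs $N\mu(u)+O(\rho^{-6})$ times. This extends the balance of de Bruijn sequences, up to an additive constant, to a source with an arbitrary rational bias.

\section{Conclusion}

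This paper strengthens the permutation property of the optimized generalized Tent map to the maximal period. For $b=0$, the only fixed value for which this is possible, a single cycle with bounded error and a polynomial-time successor rule exists for every rational peak position and every number of states.

The bounded-error construction is of theoretical interest, as its running time is a polynomial of high degree and no fast test for a good key is given. The construction of Property~\ref{prop:explicit} is much cheaper and needs no key, at the price of an error linear in the precision. Both deteriorate as the peak approaches an endpoint, and no cryptographic security is claimed for either. Whether bounded error and polynomial worst-case time can be achieved without a key is left open.

\begin{thebibliography}{99}

\bibitem{Boghosian} B. M. Boghosian, P. V. Coveney, and H. Wang, ``A new pathology in the simulation of chaotic dynamical systems on digital computers,'' \emph{Adv. Theory Simul.}, vol. 2, no. 12, art. no. 1900125, 2019.

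\bibitem{Li} C. Li, B. Feng, S. Li, J. Kurths, and G. Chen, ``Dynamic analysis of digital chaotic maps via state-mapping networks,'' \emph{IEEE Trans. Circuits Syst. I}, vol. 66, no. 6, pp. 2322--2335, 2019.

\bibitem{Masuda} N. Masuda and K. Aihara, ``Cryptosystems with discretized chaotic maps,'' \emph{IEEE Trans. Circuits Syst. I}, vol. 49, no. 1, pp. 28--40, 2002.

\bibitem{Choi} H. Choi, G. Kim, H.-Y. Song, S. Shin, C. Lee, and H. Noh, ``Some new maximally chaotic discrete maps,'' \emph{Entropy}, vol. 28, no. 1, art. no. 131, 2026.

\bibitem{Kuzovlev} Y. E. Kuzovlev, ``Length distribution of periodic orbits of unitary discrete tent maps,'' arXiv:cond-mat/0412366, 2004.

\bibitem{Bassein} S. Bassein, ``The dynamics of a family of one-dimensional maps,'' \emph{Amer. Math. Monthly}, vol. 105, no. 2, pp. 118--130, 1998.

\bibitem{Tan} K. Tan and C. Li, ``Graph structure of the generalized Tent map over ring $\mathbb{Z}_{2^e}$,'' arXiv:2501.12645, 2025.

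\bibitem{Lax} P. D. Lax, ``Approximation of measure preserving transformations,'' \emph{Comm. Pure Appl. Math.}, vol. 24, pp. 133--135, 1971.

\bibitem{Alpern} S. Alpern, ``New proofs that weak mixing is generic,'' \emph{Invent. Math.}, vol. 32, no. 3, 1976.

\bibitem{Diamond} P. Diamond, P. Kloeden, and A. Pokrovskii, ``Numerical modeling of toroidal dynamical systems with invariant Lebesgue measure,'' \emph{Complex Systems}, vol. 7, no. 6, 1993.

\bibitem{Guiheneuf} P.-A. Guih\'eneuf, ``Spatial discretizations of generic dynamical systems,'' arXiv:1603.06480, 2016.

\bibitem{Fich} F. E. Fich, J. I. Munro, and P. V. Poblete, ``Permuting in place,'' \emph{SIAM J. Comput.}, vol. 24, no. 2, pp. 266--278, 1995.

\bibitem{Fredricksen} H. Fredricksen, ``A survey of full length nonlinear shift register cycle algorithms,'' \emph{SIAM Rev.}, vol. 24, no. 2, pp. 195--221, 1982.

\bibitem{Gabric} D. Gabric, J. Sawada, A. Williams, and D. Wong, ``A framework for constructing de Bruijn sequences via simple successor rules,'' \emph{Discrete Math.}, vol. 341, no. 11, pp. 2977--2987, 2018.

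\bibitem{Nellore} A. Nellore and R. Ward, ``Arbitrary-length analogs to de Bruijn sequences,'' arXiv:2108.07759, 2021.

\bibitem{Cameron} B. Cameron, A. G\"undo\u{g}an, and J. Sawada, ``Cut-down de Bruijn sequences,'' arXiv:2205.02815, 2022.

\bibitem{Fujisaki05} H. Fujisaki, ``Discretized Markov transformations: An example of ultradiscrete dynamical systems,'' \emph{IEICE Trans. Fundamentals}, vol. E88-A, no. 10, pp. 2684--2691, 2005.

\bibitem{Fujisaki10} H. Fujisaki, ``An algorithm for generating all full-length sequences which are based on discretized piecewise-monotone-increasing Markov transformations,'' \emph{Nonlinear Theory Appl., IEICE}, vol. 1, no. 1, pp. 166--175, 2010.

\bibitem{Knuth} D. E. Knuth and A. C. Yao, ``The complexity of nonuniform random number generation,'' in \emph{Algorithms and Complexity: New Directions and Recent Results}. Academic Press, 1976, pp. 357--428.

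\bibitem{Gessel} I. M. Gessel and C. Reutenauer, ``Counting permutations with given cycle structure and descent set,'' \emph{J. Combin. Theory Ser. A}, vol. 64, no. 2, pp. 189--215, 1993.

\bibitem{Fine} N. J. Fine and H. S. Wilf, ``Uniqueness theorems for periodic functions,'' \emph{Proc. Amer. Math. Soc.}, vol. 16, pp. 109--114, 1965.

\bibitem{MacKay} R. S. MacKay, J. D. Meiss, and I. C. Percival, ``Transport in Hamiltonian systems,'' \emph{Physica D}, vol. 13, pp. 55--81, 1984.

\bibitem{Luby} M. Luby, ``A simple parallel algorithm for the maximal independent set problem,'' \emph{SIAM J. Comput.}, vol. 15, no. 4, pp. 1036--1053, 1986.

\end{thebibliography}

\end{document}
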